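\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle#1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[Global well-posedness in 3d modified ZK]{Global well-posedness in the whole subcritical range for the 3d defocusing modified Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing modified Zakharov-Kuznetsov (mZK) equation in three space dimensions. Combining the $I$-method with a bilinear estimate that stays valid for very long times, we prove global well-posedness in $H^s$ for every $s>\frac12$, with no smallness or symmetry assumption. The $H^s$ norm grows more slowly than any power of time. This is the whole range above the scaling exponent, in which Gr\"unrock \cite{Gr} constructed local solutions; large solutions were known to be global only for $s\ge1$. We also show that the quadratic Zakharov-Kuznetsov equation in three dimensions is globally well-posed for $s>-\frac1{14}$, which extends the $L^2$ result of Herr and Kinoshita \cite{HK}.
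\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the three-dimensional initial value problem (IVP)
\begin{equation}\label{mzk}
\begin{cases}
u_t+\partial_x\Delta u-\partial_x(u^3)=0,\qquad (x,y)\in\R\times\R^2,\ t\in\R,\\
u(0)=u_0,
\end{cases}
\end{equation}
for a real-valued function $u$, with $\Delta$ the Laplacian in all three space variables. This is the defocusing modified Zakharov-Kuznetsov (mZK) equation. It is the cubic counterpart of the equation
\begin{equation}\label{zk}
u_t+\partial_x\Delta u-\partial_x(u^2)=0,
\end{equation}
which Zakharov and Kuznetsov \cite{ZK} derived for ion-acoustic waves in a magnetized plasma.

Let us review what is known about rough solutions. Gr\"unrock \cite{Gr} proved that \eqref{mzk} is locally well-posed in $H^s(\R^3)$ for $s>\frac12$, and Kinoshita \cite{Kin} obtained global solutions for small data in $H^{1/2}(\R^3)$. In two dimensions, Bhattacharya, Farah and Roudenko \cite{BFR} used the $I$-method to prove that the mZK equation is globally well-posed for $s>\frac34$ (below the ground state mass in the focusing case). For \eqref{zk}, Herr and Kinoshita \cite{HK} proved local well-posedness in $H^s(\R^3)$ for $s>-\frac12$ and global well-posedness in $L^2(\R^3)$. Shan, Wang and Zhang \cite{SWZ} obtained global solutions of its two-dimensional version for $s>-\frac1{13}$. In three dimensions, we know of no large data global result in the literature below the conserved norms.

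Smooth solutions of \eqref{mzk} conserve the $L^2$ norm and the energy
\[
E[u]=\int_{\R^3}\Big(\frac12|\nabla u|^2+\frac14u^4\Big)\,dx\,dy,
\]
so the solutions of \cite{Gr} are global when $s\ge1$. The equation is invariant under the rescaling
\begin{equation}\label{scaling}
u_\lambda(t,x,y)=\lambda^{-1}u(\lambda^{-3}t,\lambda^{-1}x,\lambda^{-1}y),
\end{equation}
which preserves the $\dot H^{1/2}$ norm. Thus the local theory covers all subcritical exponents, and the question is whether large solutions with $\frac12<s<1$ can break down in finite time. We show that they cannot.

As in \cite{BFR}, we start from the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. One smooths the solution above a frequency $N$, and controls the energy of the smoothed solution by bilinear Strichartz estimates for separated frequencies. To normalize this energy we must take $\lambda\sim N^{(1-s)/(s-1/2)}$, and then follow the solution for a time of order $\lambda^3$. An increment of $N^{-1+}$ per unit time, as in \cite{BFR}, would suffice only for $s>\frac78$. To approach $s=\frac12$ we have to reach the time $N^K$ for arbitrarily large $K$.

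The main ingredient is therefore a bilinear estimate between a free wave of frequency $M$ and the part of the \emph{nonlinear} solution with frequencies at most $L\ll M$. The free wave travels in the negative $x$-direction with speed of order $M^2$, whereas the low frequency energy moves with speed $O(L^2)$. They cross only once, however long the time interval is. The only loss comes from the energy exchanged across the frequency $L$, and this exchange is controlled by the same bilinear estimate at a lower threshold. Raising the threshold by a constant factor then lengthens the admissible time interval by the factor $N^{1/8}$, and finitely many steps reach $N^K$.

This strategy is closest to the recent work of Su and Zhao \cite{SZ}, who proved global well-posedness and scattering for the defocusing cubic Schr\"odinger equation in $H^s(\R^3)$, $s>\frac12$. The pairing of high frequency mass with low frequency energy in a directional interaction identity, followed by an induction on frequency, is due to them. Dodson \cite{Dodson} had settled the radial case by long-time Strichartz estimates. Interaction functionals of this kind go back to \cite{CKSTT2,PV} and, for KdV-type equations, to Tao \cite{Tao}; the local mass identity is Kato's \cite{Kato}. In \eqref{mzk} the nonlinearity loses a derivative, which has to be recovered from the crossing speed $M^2$.

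Our main result is the following.

\begin{thm}\label{thm:main}
The IVP \eqref{mzk} is globally well-posed in $H^s(\R^3)$ for every $s>\frac12$. Furthermore, for every $\varepsilon>0$ and $T>0$ the solution satisfies
\begin{equation}\label{growth}
\sup_{|t|\le T}\norm{u(t)}_{H^s}\le C\big(s,\varepsilon,\norm{u_0}_{H^s}\big)\,(1+T)^{\varepsilon}.
\end{equation}
\end{thm}

We deduce it from a statement about rescaled solutions. Here $I_N$ is a smooth cutoff to frequencies $\lesssim N$, defined in Section \ref{S:not}, and $U(t)=e^{-t\partial_x\Delta}$.

\begin{thm}\label{thm:long}
Let $s>\frac12$ and let $K\ge1$ be an integer. There is $N_0=N_0(s,K)$ with the following property. If $N\ge N_0$ is a power of two and $u$ is a smooth solution of \eqref{mzk} with
\begin{equation}\label{data}
\norm{u_0}_{L^2}\le N^K,\qquad E[I_Nu_0]\le1,\qquad N^{1-s}\norm{u_0}_{\dot H^s}\le1,
\end{equation}
then for all $0\le t\le N^K$
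\begin{equation}\label{long}
\big|E[I_Nu(t)]-E[I_Nu_0]\big|+N^{1-s}\norm{(1-I_{N/2})(u(t)-U(t)u_0)}_{\dot H^s}\le N^{-1/2}.
\end{equation}
\end{thm}

For the quadratic equation the long-time argument does not apply, because it needs two low frequency factors to pair with two high frequency ones. The $I$-method in its usual form still gives global solutions below $L^2$.

\begin{thm}\label{thm:quad}
The IVP for \eqref{zk} with real-valued data is globally well-posed in $H^s(\R^3)$ for $s>-\frac1{14}$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} covers every exponent above scaling, but it says nothing about $s=\frac12$ or about scattering. Theorem \ref{thm:quad} is only a partial result: it leaves open the range $-\frac12<s\le-\frac1{14}$.
\end{rem}

The rest of the paper proceeds as follows. Section \ref{S:not} collects notation and linear estimates. Section \ref{S:tri} contains a trilinear estimate for the high frequencies, and Section \ref{S:bil} the bilinear estimate for the nonlinear flow. The almost conservation law is proved in Section \ref{S:energy}. In Section \ref{S:ind} these three estimates are combined in an induction on the frequency threshold. Theorems \ref{thm:long} and \ref{thm:main} are proved in Section \ref{S:main}, and Theorem \ref{thm:quad} in Section \ref{S:quad}.

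\section{Notations and linear estimates}\label{S:not}

The Fourier variable of $(x,y)$ is $\zeta=(\xi,\eta)\in\R\times\R^2$. The \emph{spectrum} of a function is the support of its spatial Fourier transform. Functions are real-valued, and $\norm{\cdot}_p$ is the $L^p(\R^3)$ norm. The letters $L,M,N,\mu$ denote powers of two, not smaller than $2$. The group $U(t)$ has symbol $e^{it\omega(\zeta)}$, where $\omega(\zeta)=\xi|\zeta|^2$.

Fix a smooth radial function $\psi:\R^3\to[0,1]$ that equals $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge2$. Let $I_L$ be the Fourier multiplier with symbol $\psi(\zeta/L)$, and let $P_M=I_M-I_{M/2}$. We write $L^2_M$ for the space of $L^2$ functions with spectrum in $\{M/2\le|\zeta|\le2M\}$.

\subsection{Local theory}\label{S:local}
We use the result of \cite{Gr} in the following form. For $s>\frac12$ and $u_0\in H^s(\R^3)$, the IVP \eqref{mzk} has a solution in $C([0,\delta];H^s)$, where $\delta>0$ depends only on $s$ and on a bound for $\norm{u_0}_{H^s}$. It is obtained by contraction in a Bourgain space $X_{s,b}$, $b>\frac12$, and is unique in that space. It depends in a Lipschitz way on $u_0$ in bounded sets of $H^s$.

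As usual with this method, higher regularity persists on $[0,\delta]$, since extra derivatives can be placed on the factor of largest frequency. By the conservation laws, data in $H^\infty=\bigcap_kH^k$ therefore give global solutions in $C(\R;H^\infty)$. We call these \emph{smooth solutions}.

\subsection{Linear estimates}
The following bilinear Strichartz estimate is known \cite{MP,Gr,HK}. We recall the short proof.

\begin{lemma}\label{L:free}
If $\mu\le M$, $f\in L^2_\mu$ and $g\in L^2_M$, then
\[
\norm{U(t)f\;U(t)g}_{L^2(\R\times\R^3)}\lesssim\frac{\mu}{M}\norm{f}_2\norm{g}_2 .
\]
\end{lemma}

\begin{proof}
For $\mu>M/16$ we use H\"older's inequality and the Strichartz estimate $\norm{U(t)f}_{L^4(\R\times\R^3)}\lesssim\norm f_2$, see \cite[Proposition 2.1]{HK}.

Let $\mu\le M/16$. Since $|\zeta|^2\le\partial_\xi\omega(\zeta)\le3|\zeta|^2$, we have $\partial_\xi\omega(\zeta-\zeta_1)-\partial_\xi\omega(\zeta_1)\ge M^2/8$ whenever $|\zeta_1|\le2\mu$ and $|\zeta-\zeta_1|\ge M/2$. For fixed $\zeta$ and $\eta_1$, the function $\omega(\zeta_1)+\omega(\zeta-\zeta_1)$ is a polynomial of degree at most two in $\xi_1$. Hence the integral of $\delta(\tau-\omega(\zeta_1)-\omega(\zeta-\zeta_1))$ over these $\zeta_1$ is $O(\mu^2/M^2)$, uniformly in $(\tau,\zeta)$. Plancherel's theorem and the Cauchy-Schwarz inequality give the claim.
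\end{proof}

For a compact interval $J$ and a right-continuous $v:J\to L^2$, we set
\[
\norm v_{V(J)}=\sup_{t\in J}\norm{v(t)}_2+\sup\Big(\sum_k\norm{U(-t_{k+1})v(t_{k+1})-U(-t_k)v(t_k)}_2^2\Big)^{1/2},
\]
where the second supremum is over finite increasing sequences $(t_k)$ in $J$. This is the $V^2$ norm of \cite{KT,HHK}. It is invariant under spatial translations, and subadditive when $J$ is cut into consecutive compact intervals. We need two standard properties of it.

\begin{lemma}\label{L:V}
Let $J=[t_0,t_1]$.
\begin{enumerate}
\item[(a)] If $F\in L^1(J;L^2_M)$ and $D(t)=\int_{t_0}^tU(t-t')F(t')\,dt'$, then $\norm D_{V(J)}\le2\norm F_{L^1(J;L^2)}$ and
\[
\norm D_{V(J)}\lesssim\sup\Big\{\Big|\int_J\!\int_{\R^3}Fv\Big|\ :\ v:J\to L^2_M,\ \norm v_{V(J)}\le1\Big\}.
\]
\item[(b)] Let $G\in L^\infty(J\times\R^3)$, and suppose that $\norm{G\,U(t)f}_{L^2(J\times\R^3)}\le A\norm f_2$ for all $f\in L^2_M$. Then for every $v:J\to L^2_M$ and every integer $\ell\ge1$,
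\[
\norm{Gv}_{L^2(J\times\R^3)}\lesssim\big(\ell A+2^{-\ell}|J|^{1/2}\norm G_{L^\infty}\big)\norm v_{V(J)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound is immediate. For an increasing sequence $(t'_k)$ in $J$, the $\ell^2L^2$ norm of the increments of $U(-t)D(t)$ is the supremum of $\int_J\int Fv$ over
\[
v=\sum_k1_{[t'_k,t'_{k+1})}(t)\,U(t)f_k,\qquad f_k\in L^2_M,\quad\sum_k\norm{f_k}_2^2\le1 .
\]
Such $v$ satisfy $\norm v_{V(J)}\le3$. Since $D(t_0)=0$, this also bounds $\sup_t\norm{D(t)}_2$.

(b) Let $\norm v_{V(J)}=1$ and $g(t)=U(-t)v(t)$. For $k\ge0$, start at $t_0$ and stop each time $g$ has moved by more than $2^{-k}$ from its value at the previous stop. There are at most $4^k$ stops. Freezing $g$ between them gives a step function $g_k$ with $\sup_t\norm{g-g_k}_2\le2^{-k}$.

Put $g_{-1}=0$. Then $g_k-g_{k-1}$ has $O(4^k)$ steps, with values of norm $O(2^{-k})$. Summing squares over the steps gives $\norm{G\,U(t)(g_k-g_{k-1})}_{L^2}\lesssim A$. We add these bounds for $0\le k\le\ell$, and estimate $G\,U(t)(g-g_\ell)$ by H\"older's inequality.
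\end{proof}

\section{A trilinear estimate}\label{S:tri}

We first describe the setting of Sections \ref{S:tri}--\ref{S:ind}. We fix $s>\frac12$ and an integer $K\ge1$, and implicit constants may depend on them. Let $\Lambda\ge2$ be an absolute power of two, to be chosen in Proposition \ref{P:bil}. We set
\[
\Theta=64\Lambda,\qquad n=48K,\qquad L_j=\Theta^{j-n-1}N\quad(0\le j\le n+1),
\]
where $N$ is large. The letter $L$ always stands for one of the $L_j$. Thus $L\sim N$, and $L_{n+1}=N$. We use the weights
\[
\beta(M)=N^{1-s}M^s,\qquad\gamma(M)=\frac M{\beta(M)}=\Big(\frac MN\Big)^{1-s},\qquad\gamma_*(M)=\max\{1,\gamma(M)\}.
\]

Let $u$ be a smooth solution with $\norm{u_0}_2\le N^K$. We make the bootstrap assumption that, for some $T\le N^K$,
\begin{equation}\label{boot}
E[I_Nu(t)]\le2,\qquad\sup_{M\ge N}\beta(M)\norm{P_Mu(t)}_2\le2^s+1\qquad(0\le t\le T).
\end{equation}
We have $I_L=I_LI_N$ for $L<N$, and $P_M=P_MI_N$ for $M<N$. So \eqref{boot} and Bernstein's inequality give, on $[0,T]$,
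\begin{equation}\label{low}
\norm{\nabla I_Lu}_2\le2,\qquad E[I_Lu]\le C,\qquad\norm{I_Lu}_\infty\le CL^{1/2},
\end{equation}
with absolute constants $C$. They also give
\begin{equation}\label{high}
\sup_{M>L_0}\beta(M)\norm{P_Mu}_2\lesssim1,\qquad\norm u_3\lesssim N^{K/2}.
\end{equation}
For the last bound we used $\norm{I_Nu}_3\lesssim\norm u_2^{1/2}\norm{\nabla I_Nu}_2^{1/2}$ and $\sum_{M>N}M^{1/2}/\beta(M)\lesssim1$.

From now on $J=[t_0,t_1]$ is a subinterval of $[0,T]$. We measure the solution on $J$ by
\begin{align*}
\cH_L(J)&=\sup_{M>L}\beta(M)\norm{P_Mu}_{V(J)},\\
\cB_L(J)&=\sup_{M\ge\Lambda L}\ \sup_{f\in L^2_M,\ \norm f_2=1}\frac{M}{(\log M)^{1/2}}\norm{I_Lu\;U(t)f}_{L^2(J\times\R^3)},\\
\cA_L(J)&=1+\cH_L(J)+\cB_L(J).
\end{align*}
These quantities increase with $J$ and are subadditive in $J$. The first is finite because $u$ is smooth, and the second by Propositions \ref{P:bil} and \ref{P:energy}(a) below.

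Fix $L$ and $J$, and write $\cA=\cA_L(J)$. A \emph{block of frequency $L$} is a spatial translate of $\cA^{-1}I_Lu$. A \emph{block of frequency $M>L$} is a function $g:J\to L^2_M$ with $\norm g_{V(J)}\le1/\beta(M)$. Translates of blocks are blocks. A block of frequency $M$ has spectrum in $\{|\zeta|\le2M\}$, and is $O(N^{1/2})$ in $L^\infty$ if $M\lesssim N$. The decomposition $u=I_Lu+\sum_{M>L}P_Mu$ takes the form
\begin{equation}\label{blocks}
u=\cA\sum_{M\ge L}u^M,\qquad\text{with $u^M$ a block of frequency $M$.}
\end{equation}

\begin{lemma}\label{L:four}
Let $M\ge16\Lambda L$. Then
\[
\sum\ \sup\ \norm{g_1g_2g_3g_4}_{L^1(J\times\R^3)}\lesssim q(M):=(\log M)^6\,M^{-4}\gamma(M)^2\gamma_*(M)^2 .
\]
Here the sum is over $M_1\ge M_2\ge M_3\ge M_4\ge L$ with $M_1\ge M$ and $M_2\ge M_1/16$, and the supremum is over blocks $g_i$ of frequency $M_i$.
\end{lemma}

\begin{proof}
We claim that blocks $g,g'$ of frequencies $\mu\le M'$, with $M'\ge\Lambda L$, satisfy
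\begin{equation}\label{two}
\norm{gg'}_{L^2(J\times\R^3)}\lesssim(\log M')^2\,(M')^{-2}\gamma(\mu)\gamma(M').
\end{equation}
We apply Lemma \ref{L:V}(b) with $\ell$ a large multiple of $\log M'$. Since $|J|\lesssim(M')^K$ and the $L^\infty$ norms involved are polynomial in $M'$, the term containing $2^{-\ell}$ is then negligible.

If $\mu=L$, we take $G=g$. By the definition of $\cB_L$ we may take $A=(\log M')^{1/2}/M'$. This gives \eqref{two}, because $\norm{g'}_{V(J)}\le\gamma(M')/M'$ and $\gamma(L)\sim1$.

If $\mu>L$, we first take $G=U(t)f$ with $f\in L^2_{M'}$. By Lemma \ref{L:free},
\[
\norm{g\;U(t)f}_{L^2}\lesssim\log M'\,\frac{\mu}{M'}\norm g_{V(J)}\norm f_2\le\log M'\,\frac{\gamma(\mu)}{M'}\norm f_2 .
\]
A second application, with $G=g$, gives \eqref{two}.

Now $M_1\sim M_2\ge\Lambda L$, and $\gamma(M_3),\gamma(M_4)\lesssim\gamma_*(M_1)$. Hence
\[
\norm{g_1g_2g_3g_4}_{L^1}\le\norm{g_1g_3}_{L^2}\norm{g_2g_4}_{L^2}\lesssim(\log M_1)^4M_1^{-4}\gamma(M_1)^2\gamma_*(M_1)^2 .
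\]
For each $M_1$ there are $O((\log M_1)^2)$ choices of the other frequencies. Since $s>\frac12$, the function $M_1^{-2}\gamma(M_1)^2\gamma_*(M_1)^2$ is decreasing. Therefore $\sum_{M_1\ge M}q(M_1)\lesssim q(M)$.
\end{proof}

We can now estimate the nonlinear part of the high frequencies. Let $\sigma=\min\{s,1\}-\frac12>0$.

\begin{propn}\label{P:tri}
If $M\ge\Theta L$, then
\[
\beta(M)\,\norm{P_M\big(u(t)-U(t-t_0)u(t_0)\big)}_{V(J)}\lesssim N^{-3/4}\Big(\frac NM\Big)^{\sigma}\cA_L(J)^3 .
\]
\end{propn}

\begin{proof}
We use Duhamel's formula and Lemma \ref{L:V}(a). If $\norm v_{V(J)}\le1$, then $g=P_M\partial_xv/(2M\beta(M))$ is a block of frequency $M$. So the left-hand side is at most a constant times
\[
M\beta(M)^2\,\sup_g\Big|\int_J\!\int_{\R^3}u^3g\Big| .
\]
Insert \eqref{blocks}, and in each term order the four frequencies as $M_1\ge M_2\ge M_3\ge M_4$. Then $M_1\ge M$. The term vanishes unless $M_1/2\le6M_2$, since the four Fourier variables add up to zero. By Lemma \ref{L:four} we obtain the bound
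\[
M\beta(M)^2q(M)\,\cA^3=(\log M)^6M^{-1}\gamma_*(M)^2\cA^3 .
\]
It remains to note that $M^{-1}\gamma_*(M)^2\lesssim N^{-1}(N/M)^{2\sigma}$ and $(\log M)^6\lesssim N^{1/4}(M/N)^\sigma$.
\end{proof}

\section{A long-time refinement of the bilinear Strichartz estimate}\label{S:bil}

Let $w=I_Lu$, and put
\[
h=-\Delta w+w^3,\qquad R=I_L(u^3)-w^3,\qquad e=\frac12|\nabla w|^2+\frac14w^4 .
\]
Then $w_t=h_x+R_x$ and $e_t=\nabla\cdot(w_t\nabla w)+hw_t$. For a weight $\chi=\chi(t,x)$ that is bounded together with its first derivatives, integration by parts gives
\begin{equation}\label{local}
\frac d{dt}\int_{\R^3}\chi e=\int_{\R^3}\chi_te-\int_{\R^3}\chi_x\Big(h_xw_x+\frac12h^2\Big)+\int_{\R^3}(\chi h-\chi_xw_x)R_x .
\end{equation}
The last term is the energy exchanged with the high frequencies.

Call a continuous function $\chi(t,x)$ \emph{$L$-admissible} if $|\chi|\le1$ and $\chi(t,\cdot)$ has spectrum in $[-L/100,L/100]$ for every $t$. By Bernstein's inequality, $|\chi_x|\le L$ for such $\chi$. We define
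\[
\cD_L(J)=\sup\Big\{\Big|\int_J\!\int_{\R^3}(\chi h-\chi_xw_x)R_x\Big|\ :\ \chi\text{ is $L$-admissible}\Big\}.
\]

\begin{propn}\label{P:bil}
If the absolute constant $\Lambda$ is large enough, then
\[
\cB_L(J)^2\lesssim1+\cD_L(J).
\]
\end{propn}

\begin{proof}
Let $M\ge\Lambda L$, let $f\in L^2_M$ with $\norm f_2=1$, and put $\phi=U(t)f$. In Steps 1 and 2 all constants are absolute.

\textbf{Step 1. Weights.} Choose an even function $\varphi$ on $\R$ with
\[
\int\varphi=1,\qquad\varphi\sim\jap x^{-2},\qquad|\varphi''|\lesssim\varphi,\qquad\operatorname{supp}\widehat\varphi\subset[-\tfrac1{100},\tfrac1{100}].
\]
For instance, convolve $\jap x^{-2}$ with the square of a nonzero even real Schwartz function whose spectrum lies in $[-\frac1{200},\frac1{200}]$, and normalize. Let $a(x)=\int_{-\infty}^{Lx}\varphi$. Then $0\le a\le1$ and $|a'''|\lesssim L^2a'$.

Every translate $G$ of $a'$ satisfies
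\begin{equation}\label{slow}
G(x+z)\lesssim\jap{Lz}^2G(x)\qquad(x,z\in\R),
\end{equation}
and so does every superposition of translates with nonnegative coefficients. For such $G$ and a kernel $\kappa$ on $\R^3$, Minkowski's inequality gives
\[
\norm{G^{1/2}(\kappa*F)}_2\lesssim\norm{\jap{L\,\cdot}\kappa}_1\norm{G^{1/2}F}_2 .
\]
If $F$ has spectrum in $\{|\zeta|\le2L\}$, then $\nabla F=\kappa*F$ with $\norm{\jap{L\,\cdot}\kappa}_1\lesssim L$. Also $\phi=\sum_i\kappa_i*\partial_i\phi$ with $\norm{\jap{L\,\cdot}\kappa_i}_1\lesssim M^{-1}$. Therefore
\begin{equation}\label{weighted}
\int G\,|\nabla^{k+1}w|^2\lesssim L^{2k}\int G\,|\nabla w|^2\quad(k=1,2),\qquad M^2\int G\,\phi^2\lesssim\int G\,|\nabla\phi|^2 .
\end{equation}

\textbf{Step 2. The interaction inequality.} Let
\[
\rho(t,x)=\int_{\R^2}\phi^2\,dy,\qquad\nu(t,x)=\int_{\R^2}\big(3\phi_x^2+|\nabla_y\phi|^2\big)\,dy .
\]
The linear equation gives $\rho_t=\nu_x-\rho_{xxx}$. We take $\chi=a*\rho$, with convolution in $x$. Since $\int\rho\,dx=1$, we have $0\le\chi\le1$. The derivative $\chi_x=a'*\rho$ is nonnegative, satisfies \eqref{slow}, and has spectrum in $[-L/100,L/100]$. In particular $\chi$ is $L$-admissible.

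The second bound in \eqref{weighted}, with $G=a'(x-\cdot)$, shows that $a'*\nu\ge cM^2\,a'*\rho$. Hence
\begin{equation}\label{fast}
\chi_t=a'*\nu-a'''*\rho\ge(cM^2-CL^2)\,\chi_x .
\end{equation}
On the other hand,
\[
|h_xw_x|+h^2\lesssim L^{-2}|\nabla^3w|^2+|\nabla^2w|^2+\big(L^2+\norm w_\infty^2\big)e .
\]
So \eqref{low} and the first bound in \eqref{weighted}, with $G=\chi_x$, give
\begin{equation}\label{flux}
\int_{\R^3}\chi_x\Big|h_xw_x+\frac12h^2\Big|\le CL^2\int_{\R^3}\chi_xe .
\end{equation}

We now fix $\Lambda$ so large that $cM^2\ge4CL^2$ whenever $M\ge\Lambda L$. We insert \eqref{fast} and \eqref{flux} in \eqref{local} and integrate over $J$. Since $0\le\int\chi e\le E[w]\le C$, we get
\begin{equation}\label{morawetz}
M^2\int_J\!\int_{\R^3}\chi_xe\lesssim1+\cD_L(J).
\end{equation}

\textbf{Step 3. Conclusion.} Let $b(t,x)=\int_{\R^2}|\nabla w|^2dy$. The function $\nabla w$ is reproduced by convolution in $x$ with a Schwartz kernel at scale $1/L$, and this kernel is $O(a')$ pointwise. By the Cauchy-Schwarz inequality, $b\lesssim a'*\int e\,dy$. As $a'$ is even, \eqref{morawetz} yields
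\begin{equation}\label{brho}
\int_J\!\int_\R b\,\rho\,dx\,dt\lesssim M^{-2}\big(1+\cD_L(J)\big).
\end{equation}

For fixed $(t,x)$, the function $w(t,x,\cdot)$ on $\R^2$ has spectrum in $\{|\eta|\le2L\}$. We split its Fourier integral at $|\eta|=\delta:=N^{-K}M^{-1}$ and apply the Cauchy-Schwarz inequality to both parts:
\[
\sup_y|w|^2\lesssim\log\Big(\frac{2L}{\delta}\Big)\,b+\delta^2\int_{\R^2}w^2\,dy\lesssim(\log M)\,b+\delta^2N^K .
\]
In the last step we used $\int w^2dy\le2\norm w_2\norm{w_x}_2\lesssim N^K$. Multiply by $\rho$ and integrate. By \eqref{brho} and $|J|\le N^K$,
\[
\int_J\!\int_{\R^3}w^2\phi^2\lesssim\frac{\log M}{M^2}\big(1+\cD_L(J)\big)+\frac1{M^2}.
\]
This proves the proposition.
\end{proof}

\section{Modified energy and almost conservation law}\label{S:energy}

Our modified energy is $E[I_Lu]$. The choice $\chi\equiv1$ in \eqref{local} shows that
\begin{equation}\label{increment}
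\big|E[I_Lu(t_1)]-E[I_Lu(t_0)]\big|\le\cD_L(J).
\end{equation}
Thus one quantity controls both the increment of the modified energy and the loss in Proposition \ref{P:bil}. We bound it in two ways.

\begin{propn}\label{P:energy}
\begin{enumerate}
\item[(a)] For every $L$ we have $\cD_L(J)\lesssim N^{5K}|J|$.
\item[(b)] For $0\le j\le n$ we have
\[
\cD_{L_{j+1}}(J)\lesssim N^{-3/4}\big(\cA_{L_j}(J)^4+\cA_{L_j}(J)^6\big).
\]
\end{enumerate}
\end{propn}

\begin{proof}
(a) By \eqref{low} and Sobolev's inequality, $\norm{\chi h-\chi_xw_x}_2\lesssim N$. The spectrum of $R$ lies in $\{|\zeta|\le6L\}$. So Bernstein's inequality and \eqref{high} give
\[
\norm{R_x}_2\lesssim N^{5/2}\norm R_1\lesssim N^{5/2}\norm u_3^3\lesssim N^{5/2+3K/2}.
\]
The claim follows because $\frac72+\frac32K\le5K$.

(b) Write $L=L_j$, $L'=\Theta L$, $I=I_{L'}$ and $\cA=\cA_L(J)$, and let $\chi$ be $L'$-admissible. We have to estimate
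\begin{equation}\label{exchange}
\int_J\!\int_{\R^3}\big(-\chi\,\Delta Iu-\chi_x\,\partial_xIu+\chi\,(Iu)^3\big)\;\partial_xI_{8L'}R(u,u,u),
\end{equation}
where
\[
R(f_1,f_2,f_3)=I(f_1f_2f_3)-If_1\,If_2\,If_3 .
\]
We expand every copy of $u$ by \eqref{blocks}, at the lower threshold $L$. Two facts restrict the frequencies that occur.
\begin{itemize}
\item $R(f_1,f_2,f_3)=0$ if all three blocks have frequency at most $L'/8$. So in each remaining term some frequency is at least $L'/4$.
\item $I$ annihilates blocks of frequency larger than $2L'$. So the three blocks coming from $(Iu)^3$ have frequency at most $2L'$.
\end{itemize}

The operators $I$, $N^{-1}\partial_xI$, $N^{-2}\Delta I$ and $N^{-1}\partial_xI_{8L'}$ are convolutions with kernels of $L^1$ norm $O(1)$. We write them as integrals of translations. Then the term of \eqref{exchange} with given frequencies is bounded by a constant times the supremum of
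\[
N^3\cA^4\Big|\int_J\!\int_{\R^3}\widetilde\chi\,g_1g_2g_3g_4\Big|\qquad\text{or}\qquad N\cA^6\Big|\int_J\!\int_{\R^3}\widetilde\chi\,g_1\cdots g_6\Big|
\]
over blocks $g_i$ with these frequencies. Here $\widetilde\chi$ is $\chi$ or $\chi_x/N$, so that $|\widetilde\chi|\le1$.

Order the frequencies as $M_1\ge M_2\ge\cdots$. Then $M_1\ge L'/4=16\Lambda L$. The spectrum of $\widetilde\chi$ lies in $\{|\zeta|\le L'/100\}$, so the integral vanishes unless
\[
\frac{M_1}2\le10M_2+\frac{L'}{100}.
\]
This forces $M_2\ge M_1/22$. Since these are powers of two, $M_2\ge M_1/16$. By Lemma \ref{L:four}, the terms with four blocks add up to at most
\[
CN^3\cA^4\,q(L'/4)\lesssim N^{-1}(\log N)^6\cA^4 .
\]

In the terms with six blocks we have $L\le M_6\le M_5\le2L'$. So there are $O(1)$ choices of $M_5$ and $M_6$, and $\norm{g_5g_6}_{L^\infty}\lesssim N$. Applying Lemma \ref{L:four} to $g_1,\dots,g_4$, we bound these terms by
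\[
CN^2\cA^6\,q(L'/4)\lesssim N^{-2}(\log N)^6\cA^6 .\qedhere
\]
\end{proof}

\section{A long-time variant of the local theory}\label{S:ind}

In the usual $I$-method the norm of the solution is bounded on intervals of unit length. The next theorem replaces that bound. We remain under the assumption \eqref{boot}.

\begin{thm}\label{thm:ind}
If $N$ is large enough in terms of $s$ and $K$, then for $0\le j\le n$
\begin{equation}\label{ind}
\cA_{L_j}(J)\lesssim1\qquad\text{whenever}\quad|J|\le N^{-5K+j/8}.
\end{equation}
In particular, $\cA_{L_n}([0,T])\lesssim1$.
\end{thm}

\begin{proof}
We argue by induction on $j$.

\textbf{The case $j=0$.} Let $|J|\le N^{-5K}$. Propositions \ref{P:bil} and \ref{P:energy}(a) give $\cB_{L_0}(J)\lesssim1$.

For $t\in J$ put $X(t)=\cH_{L_0}([t_0,t])$. By \eqref{high}, $X(t_0)\lesssim1$. For $t<t'$, Duhamel's formula gives
\[
0\le X(t')-X(t)\le2\sup_M\beta(M)\norm{P_M\partial_x(u^3)}_{L^1([t,t'];L^2)}.
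\]
Since $u$ is smooth, $X$ is continuous.

For $L_0<M<L_1$, Lemma \ref{L:V}(a), Bernstein's inequality and \eqref{high} give
\[
\beta(M)\norm{P_Mu}_{V(J)}\lesssim1+N\cdot N^{5/2}\cdot N^{3K/2}|J|\lesssim1 .
\]
For $M\ge L_1$ we use \eqref{high} and Proposition \ref{P:tri} on $[t_0,t]$. Altogether,
\[
X(t)\le C+CN^{-3/4}\big(C+X(t)\big)^3\qquad(t\in J).
\]
For large $N$, a continuity argument yields $X(t_1)\lesssim1$.

\textbf{From $j$ to $j+1$.} Let $j<n$ and $|J|\le N^{-5K+(j+1)/8}$. We cut $J$ into at most $2N^{1/8}$ intervals on which \eqref{ind} holds. By subadditivity,
\[
\cA_{L_j}(J)\lesssim N^{1/8}.
\]
Proposition \ref{P:tri} with $L=L_j$, together with \eqref{high}, gives
\[
\cH_{L_{j+1}}(J)\lesssim1+N^{-3/4}N^{3/8}\lesssim1 .
\]
Propositions \ref{P:bil} and \ref{P:energy}(b) give
\[
\cB_{L_{j+1}}(J)^2\lesssim1+N^{-3/4}N^{6/8}\lesssim1 .
\]
This proves \eqref{ind} for $j+1$. The constants grow at each step, but the number of steps depends only on $K$.

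The last assertion follows because $-5K+n/8=K$ and $T\le N^K$.
\end{proof}

\section{Proof of the main theorem}\label{S:main}

\begin{proof}[Proof of Theorem \ref{thm:long}]
By \eqref{data} we have $E[I_Nu_0]\le1$ and $\beta(M)\norm{P_Mu_0}_2\le2^s$ for all $M$. So \eqref{boot} holds for small $T>0$.

Suppose that it holds for some $T\le N^K$. By Theorem \ref{thm:ind}, $\cA_{L_n}([0,T])\lesssim1$. Recall that $\Theta L_n=N$. For $0\le t\le T$, the bound \eqref{increment} and Proposition \ref{P:energy}(b) give
\begin{equation}\label{final1}
\big|E[I_Nu(t)]-E[I_Nu_0]\big|\lesssim N^{-3/4},
\end{equation}
and Proposition \ref{P:tri} gives
\begin{equation}\label{final2}
\beta(M)\norm{P_M(u(t)-U(t)u_0)}_2\lesssim N^{-3/4}(N/M)^\sigma\qquad(M\ge N).
\end{equation}

For large $N$, these bounds imply \eqref{boot} with strict inequalities. Both quantities in \eqref{boot} are continuous in $t$, so \eqref{boot} holds with $T=N^K$. Finally, $1-I_{N/2}=\sum_{M\ge N}P_M$. Summing \eqref{final2} over $M$ and adding \eqref{final1}, we obtain \eqref{long} for large $N$.
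\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the symmetry $(t,x)\mapsto(-t,-x)$ it suffices to treat positive times. We first prove \eqref{growth} for a smooth solution with $\norm{u_0}_{H^s}\le A$.

The rescaling \eqref{scaling} satisfies $\norm{u_{0,\lambda}}_{\dot H^r}=\lambda^{1/2-r}\norm{u_0}_{\dot H^r}$. Put
\[
s_0=\min\{s,1\},\qquad\alpha=\frac{1-s_0}{s_0-1/2},\qquad\lambda=C_0N^\alpha,
\]
with $C_0\ge1$. Then
\[
\norm{\nabla I_Nu_{0,\lambda}}_2+N^{1-s}\norm{u_{0,\lambda}}_{\dot H^s}\lesssim C_0^{1/2-s_0}A .
\]
H\"older's and Sobolev's inequalities give
\[
\norm{I_Nu_{0,\lambda}}_4^4\lesssim\norm{u_0}_{\dot H^{1/2}}^2\norm{\nabla I_Nu_{0,\lambda}}_2^2 .
\]
So we can fix $C_0=C_0(s,A)$ such that $u_{0,\lambda}$ satisfies the last two conditions in \eqref{data} for every $N$.

Let $\theta>0$ be small, and let $K$ be the least integer with $K\ge3\alpha+1+1/\theta$. Given $T>0$, let $N$ be the least power of two with
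\[
N\ge\max\{N_0(s,K),\,C_0^3(1+A)\}\,(1+T)^\theta .
\]
Then $\lambda^3T\le N^K$ and $\norm{u_{0,\lambda}}_2\le\lambda^{1/2}A\le N^K$, so Theorem \ref{thm:long} applies to $u_\lambda$. For $0\le t\le\lambda^3T$ it gives
\[
\norm{\nabla I_{N/2}u_\lambda(t)}_2\le2,\qquad\norm{(1-I_{N/2})u_\lambda(t)}_{\dot H^s}\le2N^{s-1}.
\]
Together with the conservation of the $L^2$ norm, this yields $\norm{u_\lambda(t)}_{\dot H^s}\lesssim\lambda^{1/2}A+N^s$. Undoing the scaling, we find
\[
\sup_{0\le t\le T}\norm{u(t)}_{H^s}\le C(s,A)\,N^{s(\alpha+1)}\le C(s,\theta,A)\,(1+T)^{s(\alpha+1)\theta}.
\]
The choice $\theta=\varepsilon/(s(\alpha+1))$ proves \eqref{growth} for smooth solutions.

Now let $u_0\in H^s$. The data $I_{2^k}u_0\in H^\infty$ converge to $u_0$ in $H^s$, and their norms are at most $\norm{u_0}_{H^s}$. The corresponding smooth solutions satisfy \eqref{growth} uniformly in $k$. Hence the local theory of Section \ref{S:local} applies to all of them on subintervals of $[0,T]$ of one fixed length. Using the Lipschitz dependence on each subinterval in turn, we see that they converge in $C([0,T];H^s)$ to a solution that extends the local solution with data $u_0$. This solution satisfies \eqref{growth}. Uniqueness and continuous dependence on $[0,T]$ follow from the local theory in the same way.
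\end{proof}

\section{The quadratic equation}\label{S:quad}

In this section we prove Theorem \ref{thm:quad}. The case $s\ge0$ follows from \cite{HK}, so let $-\frac1{14}<s<0$. Then we can fix $r\in(-\frac12,s)$ with
\begin{equation}\label{r}
\frac{6|s|}{1-2|s|}<|r| .
\end{equation}
Let $\norm f_{X_{r,b}}=\norm{\jap\zeta^r\jap{\tau-\omega(\zeta)}^b\widetilde f}_{L^2}$, where $\widetilde f$ is the space-time Fourier transform. Let $X^\delta_{r,b}$ be the restriction of this space to $[0,\delta]$.

Herr and Kinoshita \cite[Theorem 3.1]{HK} proved that there are $b\in(\frac12,1)$ and $b'\in(b-1,0)$ such that
\[
\norm{\partial_x(fg)}_{X_{r,b'}}\lesssim\norm f_{X_{r,b}}\norm g_{X_{r,b}} .
\]
Let $\Gamma$ be the hyperplane $\sum_{i=1}^3(\tau_i,\zeta_i)=0$, and set $W_j=|\xi_j|\jap{\zeta_j}^{2r}\prod_{i=1}^3\jap{\zeta_i}^{-r}$. By duality, their estimate says that for $j=1,2,3$
\begin{equation}\label{HK}
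\int_\Gamma W_j\prod_{i=1}^3|\widetilde f_i(\tau_i,\zeta_i)|\lesssim\norm{f_j}_{X_{0,-b'}}\prod_{i\ne j}\norm{f_i}_{X_{0,b}} .
\end{equation}

Let $\cI$ be the multiplier with symbol $m(\zeta)=\min\{1,(|\zeta|/N)^s\}$, and put $p(\zeta)=m(\zeta)\jap\zeta^{-r}$. Since $r<s<0$, we have, uniformly in $N$,
\[
p\gtrsim1,\qquad p(\zeta)\lesssim p(\zeta')\ \text{ if }|\zeta|\le2|\zeta'|,\qquad p(\zeta)\gtrsim N^{|r|}\ \text{ if }|\zeta|\ge N .
\]
We write $m_i=m(\zeta_i)$ and $p_i=p(\zeta_i)$.

\begin{propn}\label{P:quad}
There is $\delta>0$, independent of $N$, such that every smooth solution of \eqref{zk} with $\norm{\cI u(0)}_2\le2$ satisfies
\[
\sup_{0\le t\le\delta}\Big|\norm{\cI u(t)}_2^2-\norm{\cI u(0)}_2^2\Big|\lesssim N^{-|r|}.
\]
\end{propn}

\begin{proof}
On $\Gamma$ we have $p_1\lesssim p_2p_3$, that is, $|\xi_1|m_1/(m_2m_3)\lesssim W_1$. So \eqref{HK} gives
\[
\norm{\cI\partial_x(fg)}_{X_{0,b'}}\lesssim\norm{\cI f}_{X_{0,b}}\norm{\cI g}_{X_{0,b}},
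\]
uniformly in $N$. The standard contraction argument (see \cite[Section 6]{BFR}) then provides $\delta>0$, independent of $N$, with $\norm{\cI u}_{X^\delta_{0,b}}\lesssim1$.

From the equation, after symmetrization,
\[
\frac d{dt}\norm{\cI u}_2^2=c\int_{\zeta_1+\zeta_2+\zeta_3=0}\frac{m_1^2\xi_1+m_2^2\xi_2+m_3^2\xi_3}{m_1m_2m_3}\prod_{i=1}^3\widehat{\cI u}(t,\zeta_i).
\]
By symmetry we may restrict to $|\zeta_1|\ge|\zeta_2|\ge|\zeta_3|$, so that $|\zeta_2|\ge|\zeta_1|/2$. We may also assume $|\zeta_1|\ge N$, since otherwise the numerator vanishes.

The numerator equals $S_1+S_3$, where
\[
S_1=(m_1^2-m_2^2)\xi_1,\qquad S_3=(m_3^2-m_2^2)\xi_3 .
\]
We have $m_1\sim m_2\le m_3$ and $|m_1^2-m_2^2|\lesssim m_1^2|\zeta_3|/|\zeta_1|$. Therefore
\[
\frac{|S_1|}{m_1m_2m_3W_1}\lesssim\frac{\jap{\zeta_3}^{1+r}}{m_3|\zeta_1|}\lesssim\frac1{p_1},\qquad\frac{|S_3|}{m_1m_2m_3W_3}\lesssim\frac{p_3}{p_1^2}\lesssim\frac1{p_1},
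\]
and $1/p_1\lesssim N^{-|r|}$.

Now integrate over $[0,t]$, and in the term containing $S_j$ attach the factor $1_{[0,t]}$ to the $j$-th function. Multiplication by $1_{[0,t]}$ is uniformly bounded on $X_{0,-b'}$, because $0<-b'<\frac12$. By \eqref{HK}, the increment is $O(N^{-|r|}\norm{\cI u}^3_{X^\delta_{0,b}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Smooth data give global smooth solutions, by the $L^2$ theory of \cite{HK} and persistence of regularity. Let $u$ be such a solution, with $\norm{u_0}_{H^s}\le A$, and let $T>0$.

The function $u_\lambda=\lambda^{-2}u(\lambda^{-3}t,\lambda^{-1}x,\lambda^{-1}y)$ solves \eqref{zk}, and for $\lambda\ge1$
\[
\norm{\cI u_{0,\lambda}}_2\lesssim\lambda^{-1/2}(\lambda N)^{|s|}A .
\]
This is at most $1$ if $\lambda=C(s,A)N^{2|s|/(1-2|s|)}$.

We can iterate Proposition \ref{P:quad} at least $cN^{|r|}$ times before $\norm{\cI u_\lambda}_2$ exceeds $2$. By \eqref{r}, we have $c\,\delta N^{|r|}\ge\lambda^3T$ once $N$ is large in terms of $s$, $A$ and $T$. Since $\jap\zeta^s\lesssim m(\zeta)$, undoing the scaling gives
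\[
\sup_{0\le t\le T}\norm{u(t)}_{H^s}\le C(s,A,T).
\]
We conclude as in the proof of Theorem \ref{thm:main}, by time reversal and approximation, using the local theory of \cite{HK} in $H^s$.
\end{proof}

\end{document}
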